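\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title[The hydrostatic approximation: critical data and sharp rates]{The hydrostatic approximation for large critical data and its sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

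\begin{document}

\begin{abstract}
Consider the $3D$ Navier-Stokes equations in a layer of thickness $\eps$ with horizontal viscosity $1$ and vertical viscosity $\eps^2\delta$. For sufficiently regular data, Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona proved convergence to the primitive equations with only horizontal viscosity at the rate $\eps+\delta$, and to the $2D$ Navier-Stokes equations at the rate $\delta^{-1/4}$. We show that the sharp rates are $\eps^2+\delta$ and, for the vertical average, $\delta^{-1/2}$. We also prove convergence as $\eps\to0$, uniformly in $\delta\in[0,\infty)$, for all data in the critical space $B^{1/2}_{2,1}(\mathbb T_z;L^2_{xy})$. This space is optimal in its Besov scale. The main ingredient is a maximum principle which bounds the horizontal velocity of the primitive equations without using vertical viscosity or vertical regularity. It also gives global well-posedness of the primitive equations with only horizontal viscosity for large critical data, and in particular for all data in $H^1$.
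\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Large scale models of the ocean and the atmosphere replace the vertical momentum equation by the hydrostatic balance. To justify this, one starts from the Navier-Stokes equations on $G\times(-\eps,\eps)$, $G=(-1,1)^2$, with horizontal viscosity $1$ and vertical viscosity $\eps^2\delta$. After dividing the vertical variable and the vertical velocity by $\eps$, the velocity $u=(v,w)$ and the pressure $p$ satisfy on $\Omega=G\times(-1,1)$
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\partial_tv+u\cdot\nabla v-\Delta_\delta v+\nabla_Hp&=0,\\
\eps^2(\partial_tw+u\cdot\nabla w-\Delta_\delta w)+\partial_zp&=0,\\
\dv_Hv+\partial_zw&=0.
\end{aligned}\right.\tag{NS$_{\eps,\delta}$}
\end{equation}
Here the index $H$ refers to the variables $x,y$, and $\Delta_\delta=\Delta_H+\delta\partial_z^2$. All functions are periodic, $v$ and $p$ are even in $z$, and $w$ is odd. For $\eps=0$ these are the primitive equations, with full viscosity if $\delta>0$ and with only horizontal viscosity if $\delta=0$. For $\delta\to\infty$ the dependence on $z$ is damped out, and the $2D$ Navier-Stokes equations remain.

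These three limits are the subject of the paper \cite{three} by Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona. Its first main theorem assumes
\begin{equation}\label{eq:old}
v_0,\ w_0,\ \partial_zv_0\in H^1(\Omega),\qquad v_0\in L^\infty(\Omega),\qquad \partial_z^3v_0\in L^2(\Omega),
\end{equation}
and bounds the error in the limit $\eps,\delta\to0$ by $C(\eps+\delta)$. The second gives the rate $\delta^{-1/4}$ for $\delta\to\infty$. Both hold on finite time intervals. We determine how much regularity convergence requires, and what the true rates are.
\begin{enumerate}[(1)]
\item All three limits hold for arbitrarily large data in $\cB=B^{1/2}_{2,1}(\mathbb T_z;L^2_{xy})$, that is, with half a vertical derivative and no horizontal one. The corresponding statement is false in every space $B^s_{2,r}(\mathbb T_z;L^2_{xy})$, $s>0$, $r<\infty$, which is not contained in $\cB$.
\item Under \eqref{eq:old} the error is $O(\eps^2+\delta)$ in one of the two norms used in \cite{three}, and in both if also $v_0\in H^2$. For $v_0\in H^2$, the distance to the primitive equations with the same $\delta$ is $O(\eps^2)$ uniformly in $\delta\ge0$.
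\item For $\delta\to\infty$ the vertical average converges on the whole half line, at the rate $\delta^{-1/2}$ in the norm of \cite{three} and $\delta^{-1}$ in the energy norm.
\end{enumerate}
A single trigonometric polynomial attains all these rates.

\subsection{Literature on the limit equations}
With full viscosity, the primitive equations are globally well-posed in $H^1$ by the theorem of Cao and Titi \cite{CT}. With only horizontal viscosity, Cao, Li and Titi proved global well-posedness in $H^2$ \cite{CLT16}, and then for $v_0\in H^1\cap L^\infty$ with $\partial_zv_0\in L^m$, $m>2$ \cite{CLT17}; see also \cite{HSW}. For general data in $H^1$ their result is local in time. Li, Titi and Yuan \cite{LTY} removed the assumption $v_0\in L^\infty$, but kept the one on $\partial_zv_0$. The space $\cB$ was introduced for the Navier-Stokes equations without vertical viscosity by Paicu \cite{Paicu}, following \cite{CDGG,Iftimie}. Lemari\'e \cite{Lem} solved the primitive equations globally for small data in this space. Theorem~\ref{thm:PE} below needs neither smallness nor additional integrability.

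\subsection{Literature on the hydrostatic approximation and the present approach}
For $\delta=1$, Az\'erad and Guill\'en \cite{AG} proved weak convergence, and Li and Titi \cite{LT} proved strong convergence at the rate $\eps$, uniformly in time. Other function spaces are treated in \cite{F20,FK}. For $\delta=\eps^{\gamma-2}$ with $\gamma>2$, the rate $\eps+\delta^{1/2}$ is due to \cite{LTY}, and \cite{three} gives $\eps+\delta$. Lemari\'e \cite{Lem} justifies the limit within his small data theory. Errors of order $\eps^2$ are known for two-dimensional hydrostatic limits without horizontal viscosity, locally in time and under convexity assumptions \cite{MW,WWZ}.

The global estimates in \cite{CLT16,CLT17} combine the bound $\norm{v}_{L^q}\le C\sqrt q$ with a logarithmic Sobolev inequality. This uses more regularity than $\cB$ provides. We bound $\norm{v}_{L^\infty}$ directly instead. Since the pressure does not depend on $z$, we can compare $v$ with barriers which do not depend on $z$ either. Such barriers see neither $w$ nor $\delta$. The remaining drift is $v$ itself, and we control it by damping the barriers at the rate $\norm{v}_{L^\infty}^2$. For full viscosity, $L^\infty$-estimates were obtained by other means in \cite{LT17}.

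The rate $\eps^2$ rests on the observation that the residual of order $\eps$ in the vertical equation is a pressure gradient up to a term of order $\eps^2$. As in \cite{F20,three}, we then close a quadratic inequality for the difference on finitely many time intervals. The passage from smooth to critical data uses the vertical Littlewood-Paley technique of \cite{CDGG,Paicu}. In particular, Lemma~\ref{lem:weak} is a version of the uniqueness argument of Iftimie and Paicu \cite{Iftimie,Paicu} which is uniform in $\eps$ and $\delta$.

\subsection{Outline}
Sections~\ref{sec:eq} and~\ref{sec:spaces} fix the equations and the spaces, and Section~\ref{sec:main} states the results. The linear and non-linear estimates of Sections~\ref{sec:lin} and~\ref{sec:nonlin} lead to regularity and stability results in Section~\ref{sec:reg}. Section~\ref{sec:max} contains the maximum principle and the global theory of the primitive equations. The convergence theorems are proved in Section~\ref{sec:conv}, and their optimality in Section~\ref{sec:opt}.

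\section{The rescaled equations and their limits}\label{sec:eq}

\subsection{One evolution equation for all parameters}
We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Omega)$, and we set $\bar f=\frac12\int_{-1}^1f\,dz$ and $\tilde f=f-\bar f$. Let $\partial_z^{-1}f$ be the primitive of $\tilde f$ with vertical average zero. This operator is skew-adjoint, and it is a convolution in $z$ with a bounded kernel. Put $w(v)=-\partial_z^{-1}\dv_Hv$ and, for $\eps\in[0,1]$,
\[
L^2_\eps=\Big\{U=(U_H,U_3)\in L^2(\Omega)^3\colon \int_\Omega U=0,\ \dv_H\bar U_H=0,\ U_3=\eps w(U_H)\Big\}.
\]
This space is closed and translation invariant, so the orthogonal projection $\IP_\eps$ onto it is a Fourier multiplier. Let $X_\eps$ consist of those $U\in L^2_\eps$ for which $U_H$ is even in $z$. The mean of $v$ is conserved and can be removed by a Galilean transformation, which is why we take it to be zero.

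For $\dv_H\bar A_H=0$ define
\[
\cN(A,B)=A_H\cdot\nabla_HB+w(A_H)\partial_zB,\qquad b(A,B,\Phi)=\langle\cN(A,B),\Phi\rangle .
\]
The field $(A_H,w(A_H))$ is solenoidal. Thus $\cN$ can be written in divergence form, and $b(A,B,\Phi)=-b(A,\Phi,B)$. For $U=(v,\eps w)$, system \eqref{eq:NS} reads
\begin{equation}\label{eq:U}
\partial_tU-\Delta_\delta U+\IP_\eps\cN(U,U)=0,\qquad U(0)=U_0\in X_\eps .
\end{equation}
We denote its solution by $U_{\eps,\delta}=(v_{\eps,\delta},\eps w_{\eps,\delta})$, and we allow all $\eps\in[0,1]$ and $\delta\in[0,\infty)$.

\subsection{The limit equations}
For $\eps=0$ we identify $(v,0)$ with $v$. Then \eqref{eq:U} becomes
\begin{equation}\label{eq:PE}
\partial_tv-\Delta_\delta v+v\cdot\nabla_Hv+w(v)\partial_zv+\nabla_Hp=0,\qquad -\Delta_Hp=\dv_H\dv_H\overline{v\otimes v},\tag{PE$_\delta$}
\end{equation}
where $p=p(t,x,y)$ has mean zero. The solutions which do not depend on $z$ are those of the $2D$ Navier-Stokes equations. We write $v_\infty$ for the one with initial value $\bar v_0$, where $v_0$ is the horizontal part of $U_0$.

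\subsection{The difference equation}
Let $v$ be a smooth solution of (PE$_{\delta'}$), and let $w=w(v)$. Applying $-\partial_z^{-1}\dv_H$ and noting that $wv$ is odd in $z$, we find
\begin{equation}\label{eq:w}
\partial_tw-\Delta_{\delta'}w=\partial_z^{-1}\dv_H\dv_H(v\otimes v)+\dv_H(wv).
\end{equation}
Since $u\cdot\nabla w=v\cdot\nabla_Hw-w\dv_Hv$, it follows that
\begin{equation}\label{eq:R}
\cR:=\partial_tw+u\cdot\nabla w-\Delta_{\delta'}w=\partial_z^{-1}\dv_H\dv_H(v\otimes v)+2v\cdot\nabla_Hw .
\end{equation}
If $U$ solves \eqref{eq:U} and $A=(v,\eps w)$, then $Z=U-A$ satisfies
\begin{equation}\label{eq:diff}
\partial_tZ-\Delta_\delta Z+\IP_\eps\big(\cN(U,Z)+\cN(Z,A)\big)=F:=(\delta-\delta')\partial_z^2A-\IP_\eps(0,\eps\cR).
\end{equation}
For $\Phi\in L^2_\eps$ we have $\langle\eps\cR,\Phi_3\rangle=\eps^2\langle\cR,w(\Phi_H)\rangle=-\eps^2\langle\nabla_H\partial_z^{-1}\cR,\Phi_H\rangle$. Hence also
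\begin{equation}\label{eq:F}
F=(\delta-\delta')\partial_z^2A+\eps^2\,\IP_\eps(\nabla_H\partial_z^{-1}\cR,0).
\end{equation}

\section{Function spaces}\label{sec:spaces}

\subsection{Space-time norms}
Let $L^a_zL^q_{xy}=L^a(-1,1;L^q(G))$, and similarly for Sobolev spaces. On a time interval $I$ we use
\[
\IE_0=L^2(I;L^2),\quad \ID=L^2(I;L^2_zH^1_{xy}),\quad \IL=L^4(I;L^2_zL^4_{xy}),\quad \IE=L^\infty(I;L^2)\cap\ID,
\]
and the two norms of \cite{three},
\[
\norm{f}_{\IE_z}=\norm{f}_{\IE}+\norm{\partial_zf}_{\IE},\qquad
\norm{f}_{\IE_{H,\delta}}=\norm{f}_{\IE_0}+\norm{\partial_tf}_{\IE_0}+\norm{\Delta_\delta f}_{\IE_0}.
\]
We put $\IE_1=\IE_{H,1}$ and $\IE'=L^1(I;L^2)+\ID'+\IL'$, where $\ID'=L^2(I;L^2_zH^{-1}_{xy})$ and $\IL'=L^{4/3}(I;L^2_zL^{4/3}_{xy})$. If the interval matters we write $\IE(I)$, or $\IE(T)$ for $I=[0,T)$.

Recall the two-dimensional Gagliardo-Nirenberg inequality
\begin{equation}\label{eq:GN}
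\norm{f}_{L^q(G)}\le C\sqrt q\,\norm{f}_{L^2(G)}^{2/q}\norm{f}_{H^1(G)}^{1-2/q},\qquad 2\le q<\infty .
\end{equation}
It gives $\IE\hookrightarrow\IL$. Therefore the quantities
\[
[f]=\norm{f}_{\IL}+\norm{f}_{\ID},\qquad [f]_1=[f]+[\partial_zf]
\]
are bounded by $C\norm{f}_\IE$ and $C\norm{f}_{\IE_z}$, respectively. Finally, let $f^*=\sup_z|f|$ and $\norm{f}_{\IS}=\norm{f^*}_{L^4(I\times G)}$.

\subsection{Vertical Besov spaces}
Fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For $j\ge0$ let $\sP_{\le j}$ multiply the mode $e^{i\pi nz}$ by $\chi(2^{-j}n)$, and let $\sP_{\le j}=0$ for $j<0$. Set $\sP_j=\sP_{\le j}-\sP_{\le j-1}$ and $f_{[j]}=\sP_jf$. For $s>0$ and $1\le r<\infty$ define
\[
\norm{f}_{\cB^s_r}=\big\Vert(2^{sj}\norm{f_{[j]}})_{j\ge0}\big\Vert_{\ell^r},\qquad
\norm{f}_{\cE^s_r}=\big\Vert(2^{sj}\norm{f_{[j]}}_\IE)_{j\ge0}\big\Vert_{\ell^r},
\]
and abbreviate $\cB=\cB^{1/2}_1$, $\cE=\cE^{1/2}_1$. We call $(s,r)$ \emph{admissible} if $\cB^s_r\subset\cB$, that is, if $s>1/2$ or $(s,r)=(1/2,1)$. Note that $\cB^s_2=H^s_zL^2_{xy}$, and that $H^1(\Omega)$ is compactly embedded in $\cB$.

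By Bernstein's inequalities, on the $j$-th block $\partial_z$ costs a factor $C2^j$, $\partial_z^{-1}$ a factor $C2^{-j}$, and the passage from $L^2_z$ to $L^\infty_z$ a factor $C2^{j/2}$. Together with Minkowski's inequality this gives
\begin{equation}\label{eq:star}
\norm{f^*}_{L^q(G)}\le C\sum_j2^{j/2}\norm{f_{[j]}}_{L^2_zL^q_{xy}}\quad(q\ge2),\qquad
\cE^1_2\hookrightarrow\IE_z\hookrightarrow\cE\hookrightarrow\IS .
\end{equation}
We regularize data by $\Gamma_m=e^{\Delta/m}$. This operator preserves $X_\eps$ and increases none of the norms in which data are measured below.

\section{Main results}\label{sec:main}

A \emph{solution} of \eqref{eq:U} on $[0,T)$ is a function $U\in C([0,T);X_\eps)\cap\cE(T)$ which satisfies it in the sense of distributions. Solutions are unique by Lemma~\ref{lem:weak}. By \eqref{eq:star} they include the strong solutions of \cite{three}. To treat finite and infinite intervals together, we fix $\Lambda\ge1$ and consider $T\in(0,\infty]$ and $\delta\ge0$ with
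\begin{equation}\label{eq:T}
T\le\Lambda\qquad\text{or}\qquad\delta\ge1/\Lambda .
\end{equation}
Constants may depend on $\Lambda$, but not otherwise on $T$, $\delta$ or $\eps$.

\begin{theorem}[Global well-posedness of the primitive equations]\label{thm:PE}
Assume \eqref{eq:T}, and let $v_0\in X_0\cap\cB$.
\begin{enumerate}[(a)]
\item There is a unique solution $v\in\cE(T)$ of \eqref{eq:PE}, and it depends continuously on $v_0\in\cB$. For $v_0$ in a compact set $K\subset\cB$ one has $\norm{v}_{\cE(T)}\le C(K,\Lambda)$.
\item If $v_0\in\cB^s_r$, then $v\in\cE^s_r(T)$. If $v_0\in H^1$, then $v\in\IE_{H,\delta}(T)\cap\IE_z(T)$.
\item If $v_0\in L^\infty$ and $T\le\Lambda$, then $\norm{v}_{L^\infty((0,T)\times\Omega)}\le C(\Lambda,\norm{v_0}_{L^\infty})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The three limits for critical data]\label{thm:lim}
Let $(s,r)$ be admissible, $\eps_n\in[0,1]$ and $\delta_n\ge0$. Let $U_0^n\in X_{\eps_n}$ converge to $U_0$ in $\cB^s_r$, and consider \eqref{eq:U} with parameters $\eps_n,\delta_n$ and initial value $U^n_0$.
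\begin{enumerate}[(a)]
\item Let $\eps_n\to0$ and $\delta_n\to\delta\in[0,\infty)$. Let $T<\infty$ if $\delta=0$, and $T=\infty$ otherwise. Then for large $n$ the solution $U^n$ exists on $[0,T)$, and
\[U^n\to(v_{0,\delta},0)\quad\text{in }\cE^s_r(T).\]
\item Let $\delta_n\to\infty$. Then for large $n$ the solution $U^n$ exists on $[0,\infty)$, and
\[U^n-e^{t\Delta_{\delta_n}}\tilde U_0\to(v_\infty,0)\quad\text{in }\cE^s_r(\infty).\]
\end{enumerate}
\end{theorem}

The term $e^{t\Delta_\delta}\tilde U_0$ is an initial layer, which decays at least like $e^{-\pi^2\delta t}$. Since $[0,\infty]$ is compact, the theorem has the following consequence. Let $T<\infty$, and let the data converge to $(v_0,0)$ in $\cB^s_r$ as $\eps\to0$. Then for small $\eps$ and \emph{all} $\delta\ge0$ the solution exists on $[0,T)$, and
\[
\lim_{\eps\to0}\ \sup_{\delta\ge0}\ \norm{U_{\eps,\delta}-(v_{0,\delta},0)}_{\cE^s_r(T)}=0 .
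\]
This applies to every $v_0\in X_0\cap\cB^s_r$, for instance with the data $\IP_\eps(v_0,0)$.

\begin{theorem}[Rate for $\eps\to0$]\label{thm:rate}
Let $(T,\delta)$ and $(T,\delta')$ satisfy \eqref{eq:T}. Let $v_0\in X_0$ and $w_0=w(v_0)$ satisfy
\[
\norm{(v_0,w_0,\partial_zv_0)}_{H^1}+\norm{v_0}_{L^\infty}\le M,\qquad\text{and, if }\delta\ne\delta',\quad\norm{\partial_z^3v_0}\le M .
\]
There are $c,C>0$, depending only on $M$ and $\Lambda$, such that for $\eps^2+|\delta-\delta'|\le c$ the following holds.
\begin{enumerate}[(a)]
\item The solution of \eqref{eq:U} with $U_0=(v_0,\eps w_0)$ exists on $[0,T)$.
\item The difference $Z=(v_{\eps,\delta}-v_{0,\delta'},\eps(w_{\eps,\delta}-w_{0,\delta'}))$ satisfies
\[
\norm{Z}_{\IE_z(T)}\le C(\eps^2+|\delta-\delta'|),\qquad\norm{Z}_{\IE_{H,\delta}(T)}\le C(\eps+|\delta-\delta'|).
\]
\item If also $\norm{v_0}_{H^2}\le M$, then $\norm{Z}_{\IE_{H,\delta}(T)}+\norm{Z}_{\IE_z(T)}\le C(\eps^2+|\delta-\delta'|)$.
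\end{enumerate}
\end{theorem}

\begin{theorem}[Rate for $\delta\to\infty$]\label{thm:inf}
Let $\eps\in[0,1]$ and $U_0\in X_\eps$ with $\norm{\bar U_0}_{H^1}+\norm{\tilde U_0}_{H^{3/2}}\le M$. There is $C=C(M)$ such that for $\delta\ge C$ the solution of \eqref{eq:U} exists on $[0,\infty)$, and
\[
\norm{\bar v_{\eps,\delta}-v_\infty}_{\IE(\infty)}\le\frac C\delta,\qquad
\norm{\bar v_{\eps,\delta}-v_\infty}_{\IE_1(\infty)}\le\frac C{\delta^{1/2}},\qquad
\norm{\tilde U_{\eps,\delta}}_{L^4(0,\infty;H^{3/2})}\le\frac C{\delta^{1/4}} .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}\
\begin{enumerate}[(a)]
\item Let $v_0=(\sin\pi y,\sin2\pi x)\cos\pi z$ and $U_0=(v_0,0)$. Given $T<\infty$ and $\delta'\ge0$, there is $c>0$ such that
\[
\norm{v_{\eps,\delta}-v_{0,\delta'}}_{\IE_0(T)}\ge c(\eps^2+|\delta-\delta'|)\qquad\text{for }\eps^2+|\delta-\delta'|\le c .
\]
For the same data and large $\delta$, the three inequalities of Theorem~\ref{thm:inf} also hold in reverse, with some $c>0$ in place of $C$.
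\item Let $s>0$ and $1\le r<\infty$, with $(s,r)$ not admissible. There are smooth fields $U^n$ which solve \eqref{eq:U} for $\delta=0$ and every $\eps$, such that $\norm{U^n(0)}_{\cB^s_r}\to0$ and $\norm{U^n(t)}_{\cB^s_r}\to\infty$ for each $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{three,LT,LTY}]
For $\delta'=0$ the hypotheses of Theorem~\ref{thm:rate} (a) and (b) are \eqref{eq:old}, so these parts contain the first main theorem of \cite{three}. For the vertical viscosity $\eps^\gamma$, $\gamma>2$, part (c) gives the exponent $\min\{2,\gamma-2\}$. It was $\min\{1,\gamma-2\}$ in \cite{three} and, for less regular data, $\min\{1,\gamma/2-1\}$ in \cite{LTY}. For $\delta=\delta'=1$ and $T=\infty$, part (c) improves the rate $\eps$ of \cite{LT} to $\eps^2$ for the same class $H^2$ of data. Theorem~\ref{thm:inf} covers the data of the second main theorem of \cite{three} and squares its rate for the vertical average. Note that $\tilde U_{\eps,\delta}$ contains the vertical velocity with the weight $\eps$.
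\end{remark}

\begin{remark}[The time interval]
The limit $\delta\to0$ is not uniform in time. Indeed, $v_0=(\cos\pi z,0)$ gives $v_{\eps,\delta}=e^{-\pi^2\delta t}v_0$, so that $\sup_t\norm{v_{\eps,\delta}-v_{0,0}}=\norm{v_0}$ for all $\delta>0$. We do not decide whether, for a fixed small $\eps>0$, the solutions exist for all times and all small $\delta$.
\end{remark}

\section{Anisotropic linear estimates}\label{sec:lin}

From now on we assume \eqref{eq:T}, and $I\subset[0,T)$ is an interval with left endpoint $t_0$. For $f$ with mean zero and $t<T$ we have
\begin{equation}\label{eq:coer}
c\norm{f}^2_{L^2_zH^1_{xy}}\le\norm{\nabla_Hf}^2+\delta\norm{\partial_zf}^2+\mathbf 1_{[0,\Lambda]}(t)\norm{f}^2 .
\end{equation}
This is trivial for $T\le\Lambda$, and it is Poincar\'e's inequality for $\delta\ge1/\Lambda$.

\begin{lemma}\label{lem:lin}
Let $f$ be smooth with mean zero, and let $F=\partial_tf-\Delta_\delta f$. Then, on $I$,
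\begin{enumerate}[(a)]
\item $\norm{f}_\IE^2\le C\norm{f(t_0)}^2+C\int_I|\langle F,f\rangle|\,dt$;
\item $\norm{\nabla_Hf}_\IE\le C\norm{\nabla_Hf(t_0)}+C\norm{F}_{\IE_0}$, and for $\delta\ge1$ one may replace $\nabla_H$ by $\nabla$;
\item $\norm{f}_{\IE_{H,\delta}}\le C(1+\delta)^{1/2}\norm{f(t_0)}_{H^1}+C\norm{F}_{\IE_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test with $f$ and use \eqref{eq:coer} and Gr\"onwall's inequality. For (b), do the same with $-\Delta_Hf$ or $-\Delta f$, and absorb the second derivatives. For (c), use (a) and integrate the identity
\[
\norm{F}^2=\norm{\partial_tf}^2+\norm{\Delta_\delta f}^2+\tfrac d{dt}\big(\norm{\nabla_Hf}^2+\delta\norm{\partial_zf}^2\big).\qedhere
\]
\end{proof}

If $f$ takes values in $L^2_\eps$ and $\partial_tf-\Delta_\delta f+\IP_\eps\cN(U,f)=\IP_\eps g$, then the projection and the transport term drop out of (a). Thus
\begin{equation}\label{eq:en}
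\norm{f}_\IE\le C\norm{f(t_0)}+C\norm{g}_{\IE'} .
\end{equation}

We often use the following argument, which we call \emph{subdivision}. Suppose that a smooth $f$ satisfies, on every compact $I$,
\[
\norm{f}_{\IE(I)}\le C\norm{f(t_0)}+\mu(I)\norm{f}_{\IE(I)}+\kappa .
\]
Here $\mu(I)$ is a finite sum of $L^2(I)$- and $L^4(I)$-norms of given functions, with $\mu([0,T))\le R$. We can cut $[0,T)$ into at most $C(1+R^4)$ intervals on which $\mu\le1/2$. Iteration then gives $\norm{f}_{\IE(T)}\le C(R)(\norm{f(0)}+\kappa)$.

\section{Non-linear estimates}\label{sec:nonlin}

\subsection{Bilinear estimates}

\begin{lemma}\label{lem:bil}
On every time interval,
\begin{align}
\norm{\cN(A,B)}_{\IL'}&\le C[A][B]_1,\label{eq:N1}\\
\norm{\cN(A,B)}_{\IE_0}&\le C\norm{(A,\partial_zA)}_\IL\norm{\nabla_HB}_\IL+C\norm{\nabla_HA}_\IL\norm{\partial_zB}_\IL.\label{eq:N2}
\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality gives
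\begin{align*}
\norm{\cN(A,B)}_{L^2_zL^{4/3}_{xy}}&\le\norm{A}_{L^2_zL^4_{xy}}\norm{\nabla_HB}_{L^\infty_zL^2_{xy}}+\norm{w(A_H)}_{L^\infty_zL^2_{xy}}\norm{\partial_zB}_{L^2_zL^4_{xy}},\\
\norm{\cN(A,B)}&\le\norm{A}_{L^\infty_zL^4_{xy}}\norm{\nabla_HB}_{L^2_zL^4_{xy}}+\norm{w(A_H)}_{L^\infty_zL^4_{xy}}\norm{\partial_zB}_{L^2_zL^4_{xy}} .
\end{align*}
Now use $H^1_z\hookrightarrow L^\infty_z$, the boundedness of $\partial_z^{-1}\colon L^1_z\to L^\infty_z$, and H\"older's inequality in time.
\end{proof}

\subsection{Frequency localized estimates}
For $q\ge4$ let $1/q_*=1/2-1/q$ and
\[
\{f,g\}_q=\norm{f}_{L^2_zL^{q_*}_{xy}}\norm{\nabla_Hg}+\norm{\nabla_Hf}\norm{g}_{L^2_zL^{q_*}_{xy}} .
\]
Let $\Sigma$ be the set of triples of non-negative integers whose two largest entries differ by at most $3$.

\begin{lemma}\label{lem:dy}
The following estimates hold with constants independent of $q$.
\begin{enumerate}[(a)]
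\item The term $b(A_{[k]},B_{[l]},\Phi_{[j]})$ vanishes unless $(j,k,l)\in\Sigma$. For each ordering $(f,g,h)$ of its three arguments,
\[
|b(A_{[k]},B_{[l]},\Phi_{[j]})|\le C\,2^{\min\{j,k,l\}/2}\,2^{(\min\{j,l\}-k)_+}\norm{f}_{L^2_zL^q_{xy}}\{g,h\}_q .
\]
\item For $A'=\sP_{\le j-4}A$,
\[
|b(A',B,\sP_jB_{[j]})|\le C\norm{A'}_{L^\infty_zL^q_{xy}}\sum_{|l-j|\le2}\{B_{[l]},B_{[j]}\}_q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from the Fourier supports. By antisymmetry we may assume $l\le j$. Each of the two integrals in $b$ contains exactly one horizontal derivative. If it falls on $f$, we integrate by parts. In the integral containing $w$, the operators $\partial_z^{-1}$ and $\partial_z$ together cost $C2^{l-k}$. Now apply H\"older's inequality, with the factor of lowest frequency in $L^\infty_z$.

(b) Only $B'=\sum_{|l-j|\le2}B_{[l]}$ contributes, and $\sP_jB'=B_{[j]}$. Since $b(A',B_{[j]},B_{[j]})=0$, we have to estimate
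\[
\langle\sP_j\cN(A',B')-\cN(A',\sP_jB'),B_{[j]}\rangle .
\]
For the horizontal part H\"older's inequality suffices. Write $\sP_j$ as a convolution over $\mathbb R$ with a kernel $\mathsf K_j$, so that $\int|\zeta\mathsf K_j(\zeta)|\,d\zeta\le C2^{-j}$. As $\partial_zw(A'_H)=-\dv_HA'_H$, the vertical part equals
\[
\int_{\mathbb R}\mathsf K_j(\zeta)\int_\Omega\Big(\dv_H\int_{z-\zeta}^zA'_H\Big)\,\partial_zB'(z-\zeta)\cdot B_{[j]}(z)\ d\zeta .
\]
After a horizontal integration by parts, the integral over $\Omega$ is bounded by $C|\zeta|\norm{A'}_{L^\infty_zL^q_{xy}}\{\partial_zB',B_{[j]}\}_q$. Bernstein's inequality completes the proof.
\end{proof}

The power of $2$ in (a) is at most $2^{(j+k+l)/2}$. Taking $q=4$ and summing, we obtain
\begin{equation}\label{eq:tri}
\int_I|b(A,B,\Phi)|\,dt\le C\norm{A}_\cE\norm{B}_\cE\sum_j2^{j/2}\norm{\Phi_{[j]}}_\IL .
\end{equation}
In particular, the dyadic expansion of $b$ converges absolutely for arguments in $\cE$.

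\section{Additional regularity and stability}\label{sec:reg}

In this section $\eps\in[0,1]$ is arbitrary.

\subsection{Propagation of regularity}

\begin{lemma}\label{lem:tame}
Let $U$ be a smooth solution of \eqref{eq:U} with $\norm{U}_{\IS(T)}\le R$. Let $s>0$, $1\le r<\infty$, $J\ge0$ and $m_j=2^{sj}\min\{1,2^{j-J}\}$. Then
\begin{equation}\label{eq:tame}
\big\Vert(m_j\norm{U_{[j]}}_{\IE(T)})_j\big\Vert_{\ell^r}\le C(R,s)\big\Vert(m_j\norm{U_{[j]}(0)})_j\big\Vert_{\ell^r}.
\end{equation}
In particular $\norm{U}_{\cE^s_r}\le C(R,s)\norm{U_0}_{\cB^s_r}$. Moreover, the part of $\norm{U}_{\cE^s_r}$ with $j\ge J$ tends to zero as $J\to\infty$, uniformly for such solutions with data in a compact subset of $\cB^s_r$.
\end{lemma}

\begin{proof}
Let $I$ be compact and $e_j=\norm{U_{[j]}}_{\IE(I)}$. We apply Lemma~\ref{lem:lin} (a) to $U_{[j]}$ and split the first argument of $b(U,U,\sP_jU_{[j]})$. The part $\sP_{\le j-4}U$ is covered by Lemma~\ref{lem:dy} (b) with $q=4$. For $k\ge j-3$, the inequalities of H\"older and Bernstein give
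\[
|b(U_{[k]},U,\sP_jU_{[j]})|=|b(U_{[k]},\sP_jU_{[j]},U)|\le C\norm{U^*}_{L^4(G)}\{U_{[k]},U_{[j]}\}_4 .
\]
Integrating in time, we find
\[
e_j\le C\norm{U_{[j]}(t_0)}+C\norm{U}_{\IS(I)}\sum_{k\ge j-3}e_k .
\]
For $k\ge j-3$ we have $m_j\le C2^{-s(k-j)}m_k$. Young's inequality for sequences and subdivision, applied to the weighted norm, yield \eqref{eq:tame}. The seminorms on its right hand side are bounded by the norm of $\cB^s_r$ and tend to zero pointwise as $J\to\infty$. Hence they do so uniformly on compact sets.
\end{proof}

Let $\mathcal A_{m,i}$ be the set of multi-indices with $|\alpha|\le m$ and $\alpha_1+\alpha_2\le i$.

\begin{lemma}\label{lem:smooth}\
\begin{enumerate}[(a)]
\item If $U$ is a smooth solution with $\norm{U}_{\IE_z(T)}\le R$, then $\sum_{\alpha\in\mathcal A_{m,i}}\norm{\partial^\alpha U}_{\IE(T)}$ is bounded in terms of $R$, $m$ and $\sum_{\alpha\in\mathcal A_{m,i}}\norm{\partial^\alpha U_0}$.
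\item For smooth $U_0\in X_\eps$ there is a smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\norm{U}_{\IS(T^*)}=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Leibniz' rule, \eqref{eq:en} and \eqref{eq:N1},
\begin{equation}\label{eq:high}
\norm{\partial^\alpha U}_\IE\le C\norm{\partial^\alpha U(t_0)}+C\sum_{0\ne\gamma\le\alpha}[\partial^\gamma U][\partial^{\alpha-\gamma}U]_1 .
\end{equation}
For $\alpha\in\mathcal A_{m,i}$, all derivatives on the right belong to $\mathcal A_{m,i}$, and the orders in each product add up to at most $m+1$. For $m=1$ the only product is $[\partial^\alpha U][U]_1$. For $m\ge2$ each product has a factor of order less than $m$. So (a) follows by induction on $m$ and subdivision.

Estimate \eqref{eq:high} also holds for the Fourier-Galerkin approximations. On $[0,\tau]$ with $\tau\le1$ we have $[f]\le C\tau^{1/4}\norm{f}_{L^\infty H^1}$. Thus $Y=\sum_{|\alpha|\le2}\norm{\partial^\alpha U}_{\IE(\tau)}$ satisfies $Y\le C\norm{U_0}_{H^2}+C\tau^{1/4}Y^2$. By continuity this bounds $Y$ for some $\tau>0$ depending only on $\norm{U_0}_{H^2}$. By (a) the approximations are bounded in every $H^m$ on $[0,\tau]$, and compactness gives a smooth solution. Suppose that $T^*$ and $\norm{U}_{\IS(T^*)}$ are finite. Lemma~\ref{lem:tame} with $(s,r)=(1,2)$ bounds $\norm{U}_{\IE_z(T^*)}$, and (a) bounds $\norm{U(t)}_{H^2}$. So the solution can be continued.
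\end{proof}

\subsection{Stability in the critical space}

\begin{lemma}\label{lem:weak}
For $R\ge1$ there is a non-decreasing function $\omega$ with $\omega(0)=\omega(0+)=0$, such that any two solutions with $\norm{U}_{\cE(T)},\norm{U'}_{\cE(T)}\le R$ satisfy
\[
\norm{(U-U')_{[j]}}_{\IE(T)}\le2^{j/2}\omega(\norm{U(0)-U'(0)}),\qquad j\ge0 .
\]
\end{lemma}

\begin{proof}
Let $Z=U-U'$, $q\ge4$ and $\theta=2/q$. Put
\[
\alpha_k=2^{k/2}\norm{(U,U')_{[k]}}_{L^2_zL^q_{xy}},\quad
\xi_l=2^{-l/2}\norm{Z_{[l]}}_{L^2_zL^{q_*}_{xy}},\quad
\eta_j=2^{-j/2}\norm{Z_{[j]}}_{L^2_zH^1_{xy}},
\]
\[
X^2=\sum_j2^{-j}\norm{Z_{[j]}}^2,\qquad Y^2=\sum_j\eta_j^2,\qquad\beta=\sum_k2^{k/2}\norm{(U,U')_{[k]}}_{L^2_zH^1_{xy}} .
\]
Then $\norm{\beta}_{L^2(0,T)}\le2R$. By \eqref{eq:GN} and H\"older's inequality, with $C=C(R)$,
\begin{equation}\label{eq:seq}
\sum_k\alpha_k\le C\sqrt q\,\beta^{1-\theta},\quad\norm{\xi}_{\ell^2}\le CX^{1-\theta}Y^\theta,\quad\sum_l2^l\xi_l\le C\beta^\theta,\quad\sum_j2^j\eta_j\le C\beta .
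\end{equation}

\emph{Step 1 (The non-linear terms).} The divergence form shows that $\sP_j\cN(U,U)$ and $\sP_j\cN(U',U')$ lie in $\ID'+\IL'$. So the energy identity for $Z_{[j]}\in\ID\cap\IL$ holds, by mollification in space. We claim that its non-linear terms satisfy
\begin{equation}\label{eq:sum}
\sum_j2^{-j}\big(|b(U,Z,\sP_jZ_{[j]})|+|b(Z,U',\sP_jZ_{[j]})|\big)\le C\sum_{(j,k,l)\in\Sigma}\alpha_k\xi_l\eta_j .
\end{equation}
For the part $\sP_{\le j-4}U$ of $U$ this is Lemma~\ref{lem:dy} (b), since $\norm{\sP_{\le j-4}U}_{L^\infty_zL^q_{xy}}\le C\sum_{k\le j-4}\alpha_k$. What remains are the terms $b(U_{[k]},Z_{[l]},\sP_jZ_{[j]})$ with $k\ge j-3$, and all terms $b(Z_{[l]},U'_{[k]},\sP_jZ_{[j]})$. By Lemma~\ref{lem:dy} (a), $2^{-j}$ times such a term is at most $C2^\nu\alpha_k(\xi_l\eta_j+\eta_l\xi_j)$. For terms of the second kind with $l<\min\{j,k\}$ we have $\nu=\min\{j,k\}-\frac12(j+k)\le0$. In all other cases we may take
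\[
\nu=\tfrac12(\min\{j,k,l\}+l-j-k)\le\tfrac32,
\]
because $l\le\max\{j,k\}+3$. As $\Sigma$ is symmetric, \eqref{eq:sum} follows.

\emph{Step 2 (Osgood's lemma).} Let $N\ge60$ be an integer. On $\Sigma$, one of $|j-l|$, $|j-k|$, $|l-k|$ is at most $3$. For fixed $k$, the sum of $\xi_l\eta_j$ over the triples with $j,l\le N$ is therefore at most $C\sqrt N\norm{\xi}_{\ell^2}Y$. For the other triples we use $1\le2^{-N}2^l2^j$. With \eqref{eq:coer} and \eqref{eq:seq} we obtain
\[
\tfrac d{dt}X^2+2cY^2\le2\cdot\mathbf 1_{[0,\Lambda]}X^2+C\sqrt{qN}(\beta X)^{1-\theta}Y^{1+\theta}+C\sqrt q\,2^{-N}\beta^2 .
\]
The middle term is at most $cY^2+C(qN)^{1/(1-\theta)}\beta^2X^2$. We choose $q=\log N$, so that $(qN)^{1/(1-\theta)}\le e^8N\log N$. Hence
\[
\tfrac d{dt}X^2+cY^2\le C(\mathbf 1_{[0,\Lambda]}+\beta^2)\Psi(X^2),\qquad\Psi(\sigma)=\inf_{N\ge60}(\sigma+2^{-N})N\log N .
\]
The function $\Psi$ is increasing, and $\Psi(\sigma)\le C\sigma\log\frac1\sigma\log\log\frac1\sigma$ for small $\sigma$. Thus $\int_0^1d\sigma/\Psi(\sigma)=\infty$. By Osgood's lemma, $\sup_tX$ is bounded by a function of $X(0)$ which vanishes at $0$ and is continuous there. Integrating the inequality gives the same for $\norm{Y}_{L^2(0,T)}$. Since $X(0)\le C\norm{Z(0)}$, the lemma follows.
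\end{proof}

\begin{proposition}\label{prop:stab}
Let $K\subset\cB$ be compact, $R\ge1$ and $0<\eta<1$. There is $\rho>0$, independent of $\eps$, $\delta$ and $T$, with the following property. Let $U$ be a smooth solution with $U(0)\in K$ and $\norm{U}_{\cE(T)}\le R$, and let $U_0'\in K\cap X_\eps$ with $\norm{U_0'-U(0)}_\cB<\rho$. Then the solution $U'$ with initial value $U'_0$ exists on $[0,T)$, and $\norm{U'-U}_{\cE(T)}\le\eta$. It is the limit in $\cE(T)$ of the smooth solutions with data $\Gamma_mU'_0$, and it satisfies \eqref{eq:tame}.
\end{proposition}

\begin{proof}
The set $K'=\{e^{\sigma\Delta}f\colon f\in K,\ 0\le\sigma\le1\}$ is compact. Consider two smooth solutions $V,V'$ on $[0,t)$, $t\le T$, with data in $K'$ and with norms at most $R+1$ in $\cE(t)$. Lemma~\ref{lem:weak} for $j<J$ and Lemma~\ref{lem:tame} for $j\ge J$ give
\begin{equation}\label{eq:unif}
\norm{V-V'}_{\cE(t)}\le2^J\omega(\norm{V(0)-V'(0)})+\tau_J,
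\end{equation}
where $\tau_J\to0$ depends only on $K$, $R$ and $\Lambda$. Choose $J$, and then $\rho<1$, such that the right hand side is at most $\eta$ for $\norm{V(0)-V'(0)}_\cB<\rho$.

Let $U_0'$ be smooth. As long as $\norm{U'-U}_{\cE(t)}\le1$, this norm is at most $\eta$. By continuity in $t$ and Lemma~\ref{lem:smooth} (b), the solution and the bound extend to $[0,T)$. For general $U_0'$ this applies to $\Gamma_mU'_0$ with large $m$. By \eqref{eq:unif} these solutions form a Cauchy sequence in $\cE(T)$. Their limit is a solution, and it inherits \eqref{eq:tame} by Fatou's lemma.
\end{proof}

\section{A maximum principle and global well-posedness}\label{sec:max}

Let $v$ be a smooth solution of \eqref{eq:PE}, and put
\[
\cT=\partial_t+v\cdot\nabla_H+w\partial_z-\Delta_\delta,\qquad\Pi_i=\norm{\nabla_Hp}_{L^i(I;L^2(G))},\quad i=1,2 .
\]
On compact $I$ we have a comparison principle: if $f\in H^1(I;L^2)\cap L^2(I;H^2)$, $\cT f\le0$ and $f(t_0)\le0$, then $f\le0$. This follows by testing with $f_+$. On functions which do not depend on $z$, the operator $\cT$ acts as $\partial_t+v\cdot\nabla_H-\Delta_H$.

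\subsection{The bound in $L^\infty$}
We start with the $L^4$-estimate, which is known; compare \cite{CT,CLT16}.

\begin{lemma}\label{lem:L4}
If $T\le\Lambda$, then $\norm{v}_{L^\infty(I;L^4)}+\Pi_1+\Pi_2\le C(\Lambda,\norm{v(t_0)}_{L^4})$.
\end{lemma}

\begin{proof}
Let $Y=\norm{v}_{L^4}^4$ and $D=\norm{\,|v||\nabla_Hv|\,}$. The equation for $p$ gives $\norm{\nabla_Hp}_{L^2(G)}\le CD$. We test with $|v|^2v$ and apply \eqref{eq:GN} to $|v|^2$:
\[
\tfrac14Y'+D^2\le CD\norm{v}_{L^2_zL^4_{xy}}\norm{\,|v|^2}_{L^2_zL^4_{xy}}\le C\norm{v}_{L^2_zL^4_{xy}}Y^{1/4}(Y+D^2)^{3/4}.
\]
Hence $Y'+D^2\le C(1+\norm{v}^4_{L^2_zL^4_{xy}})Y$. By \eqref{eq:en} we have $\norm{v}_\IL\le C\norm{v(t_0)}$, so Gr\"onwall's inequality applies.
\end{proof}

\begin{proposition}\label{prop:max}
There is an absolute constant $C$ such that, for all $\delta\ge0$,
\[
\norm{v}_{L^\infty(I\times\Omega)}\le C\big(1+\norm{v(t_0)}_{L^\infty}+\norm{v}^2_{L^\infty(I;L^4)}+\Pi_2\big)e^{C\Pi_1}.
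\]
\end{proposition}

\begin{proof}
We may assume that $I$ is compact. Let $\lambda=1+\norm{v}_{L^\infty(I\times\Omega)}$.

\emph{Step 1 (Barriers).} Define a vector field $h$ and a function $\psi$ on $I\times G$ by
\[
(\partial_t-\Delta_H+\lambda^2)h=-\nabla_Hp,\qquad(\partial_t-\Delta_H+\lambda^2)\psi=\lambda|\nabla_Hh|,\qquad h(t_0)=0,\quad\psi(t_0)=0 .
\]
Since $\lambda\ge1$, the heat semigroup on the two-dimensional torus satisfies, for $i=0,1$ and $a\le q$,
\[
\norm{\nabla_H^ie^{t(\Delta_H-\lambda^2)}}_{L^a\to L^q}\le Ct^{-\gamma}e^{-\lambda^2t/2},\qquad\gamma=\tfrac i2+\tfrac1a-\tfrac1q .
\]
The right hand side has norm $C\lambda^{2\gamma-2}$ in $L^1(0,\infty)$ if $\gamma<1$, and norm $C\lambda^{2\gamma-1}$ in $L^2(0,\infty)$ if $\gamma<1/2$. We apply Young's inequality in time, writing the time exponent first. The cases $\gamma=\frac12$ and $\gamma=\frac34$ give
\[
\norm{h}_{L^1L^\infty}\le C\lambda^{-1}\Pi_1,\qquad\norm{\nabla_Hh}_{L^iL^4}\le C\lambda^{-1/2}\Pi_i\quad(i=1,2).
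\]
Inserting the second bound into the equation for $\psi$, with $\gamma=\frac14$, $\frac34$ and $\frac14$, we get
\[
\norm{\psi}_{L^1L^\infty}\le C\lambda^{-1}\Pi_1,\qquad\norm{\nabla_H\psi}_{L^1L^\infty}\le C\Pi_1,\qquad\norm{\psi}_{L^\infty L^\infty}\le C\Pi_2 .
\]
The Calder\'on-Zygmund inequality gives $\norm{p}_{L^4(G)}\le C\lambda\norm{v}_{L^4}$. Putting the gradient on the semigroup, so that $\gamma=\frac34$, we also get
\[
\norm{h}_{L^\infty L^\infty}\le C\lambda^{-1/2}\norm{p}_{L^\infty L^4}\le C\lambda^{1/2}\norm{v}_{L^\infty L^4}.
\]

\emph{Step 2 (Comparison).} Let $e\in\mathbb R^2$ be a unit vector. As $\cT v=-\nabla_Hp$ and $|v|\le\lambda$,
\begin{align*}
\cT\big(e\cdot(v-h)-\psi\big)&=\lambda^2(e\cdot h+\psi)-e\cdot(v\cdot\nabla_Hh)-\lambda|\nabla_Hh|-v\cdot\nabla_H\psi\\
&\le\lambda^2\big(\norm{h}_{L^\infty(G)}+\norm{\psi}_{L^\infty(G)}\big)+\lambda\norm{\nabla_H\psi}_{L^\infty(G)}=:k(t).
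\end{align*}
By Step 1, $\int_Ik\le C\lambda\Pi_1$. The comparison principle gives $e\cdot(v-h)-\psi\le\norm{v(t_0)}_{L^\infty}+\int_{t_0}^tk$. Since $e$ is arbitrary,
\[
\lambda\le1+\norm{v(t_0)}_{L^\infty}+C\lambda^{1/2}\norm{v}_{L^\infty L^4}+C\Pi_2+C\lambda\Pi_1 .
\]
If $C\Pi_1\le1/4$, it follows that $\lambda\le2\norm{v(t_0)}_{L^\infty}+C(1+\norm{v}_{L^\infty L^4}^2+\Pi_2)$. In general we cut $I$ into at most $1+4C\Pi_1$ intervals with this property and iterate.
\end{proof}

By Lemma~\ref{lem:L4}, Proposition~\ref{prop:max} and Lemma~\ref{lem:smooth} (b), smooth solutions of \eqref{eq:PE} are global.

\subsection{Bounds for critical data}

\begin{proposition}\label{prop:apriori}
Let $K\subset\cB$ be compact. Every smooth solution of \eqref{eq:PE} with $v_0\in K$ satisfies $\norm{v}_{\cE(T)}\le C(K,\Lambda)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tame} it suffices to bound $\norm{v}_{\IS(T)}$. Let $c_0\in(0,1)$ be an absolute constant, to be fixed in Step 2.

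\emph{Step 1 (Short times).} We find $\tau=\tau(K)\in(0,1]$ with $\norm{v}_{\IS(\tau)}\le c_0$. Let $Q=e^{t\Delta_\delta}v_0$, and let $\sigma(t)$ be the supremum of $\sum_j2^{j/2}\norm{Q_{[j]}}_{\IL(t)}$ over $v_0\in K$ and $\delta\ge0$. The vertical heat semigroup contracts $L^2_zL^4_{xy}$, so it suffices to take $\delta=0$ here. For $t\le1$ these seminorms of $v_0$ are bounded by $C\norm{v_0}_\cB$, and they tend to zero pointwise as $t\to0$. By compactness, $\sigma(t)\to0$.

Suppose that $t\le1$ and $\norm{v}_{\IS(t)}\le c_0$. By Lemma~\ref{lem:tame} we have $\norm{v}_{\cE(t)}\le R(K)$, and the part of this norm with $j\ge J$ is at most $\tau_J$, where $\tau_J=\tau_J(K)\to0$. Since $b(v,v,v-Q)=-b(v,v,Q)$, Lemma~\ref{lem:lin} (a) and \eqref{eq:tri} give $\norm{v-Q}^2_{\IE(t)}\le CR^2\sigma(t)$. Thus, by \eqref{eq:star},
\[
\norm{v}_{\IS(t)}\le C\tau_J+C2^{J/2}\big(\sigma(t)+R\sigma(t)^{1/2}\big).
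\]
Choose $J$, and then $\tau$, so that this is at most $c_0/2$ for $t\le\tau$. The claim follows by continuity in $t$.

\emph{Step 2 (The solution enters $L^\infty$).} We have $|\nabla_Hv^*|\le(\nabla_Hv)^*$ almost everywhere. So \eqref{eq:star} and Step 1 bound $v^*$ in $L^2(0,\tau;H^1(G))$. Choose $t_0\in(0,\tau/2)$ with $\norm{v^*(t_0)}_{H^1(G)}\le C(K)$. Then $\norm{v(t_0)}_{L^4}\le C(K)$, and Lemma~\ref{lem:L4} bounds $\Pi_2$ on $I=[t_0,\tau]$. Consider on $I\times G$ the problem
\[
\partial_t\phi-\Delta_H\phi=v^*|\nabla_H\phi|+|\nabla_Hp|,\qquad\phi(t_0)=v^*(t_0),
\]
in the space $H^1(I;L^2)\cap L^2(I;H^2)\cap C(I;H^1)$. The norm of this space controls $\norm{\nabla_H\phi}_{L^4(I\times G)}$, and
\[
\big\Vert v^*(|\nabla_H\phi|-|\nabla_H\phi'|)\big\Vert_{L^2(I\times G)}\le c_0\norm{\nabla_H(\phi-\phi')}_{L^4(I\times G)}.
\]
For small $c_0$, maximal $L^2$-regularity and the contraction principle give a solution of norm at most $C(K)$. For each unit vector $e$,
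\[
\cT(e\cdot v-\phi)=-e\cdot\nabla_Hp-|\nabla_Hp|-v\cdot\nabla_H\phi-v^*|\nabla_H\phi|\le0 .
\]
Hence $|v|\le\phi$. Since $H^2(G)\hookrightarrow L^\infty(G)$, there is $t_1\in I$ with $\norm{v(t_1)}_{L^\infty}\le C(K)$. If $T\le\Lambda$, Lemma~\ref{lem:L4} and Proposition~\ref{prop:max} on $[t_1,T)$ complete the proof.

\emph{Step 3 (Long times).} Let $\delta\ge1/\Lambda$ and $\eta>0$. The energy identity and Poincar\'e's inequality give $\int_0^\infty\norm{v}^2_{H^1}\,dt\le C(K,\Lambda)$. So $\norm{v(t_2)}_\cB\le\eta$ at some time $t_2\le C(K,\Lambda,\eta)$. By Lemma~\ref{lem:tame} and \eqref{eq:star}, $\norm{v}_{\IS([t_2,t])}\le1$ implies $\norm{v}_{\IS([t_2,t])}\le C\eta$. For small $\eta$, continuity gives $\norm{v}_{\IS([t_2,\infty))}\le1$. The interval $[0,t_2]$ is covered by Steps 1 and 2, with a larger $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PE}]
For $v_0\in K$ the data $\Gamma_mv_0$ lie in a fixed compact set. By Proposition~\ref{prop:apriori} the corresponding smooth solutions are bounded in $\cE(T)$. Proposition~\ref{prop:stab} now gives existence, the bound in (a), continuous dependence and the first claim of (b). Uniqueness follows from Lemma~\ref{lem:weak}.

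If $v_0\in H^1$, Lemmas~\ref{lem:tame} and~\ref{lem:smooth} (a) bound the smooth solutions and their gradients in $\IE$. Then \eqref{eq:N2} and Lemma~\ref{lem:lin} (c) bound them in $\IE_{H,\delta}$. If $v_0\in L^\infty$, Lemma~\ref{lem:L4} and Proposition~\ref{prop:max} give the bound in (c) for them. All these bounds pass to the limit.
\end{proof}

\section{Proof of the convergences}\label{sec:conv}

It suffices to prove Theorems~\ref{thm:rate} and~\ref{thm:inf} for smooth data. Indeed, $\Gamma_m$ preserves their hypotheses, and the proofs bound the solutions in $\IE_z\hookrightarrow\cE$. By Proposition~\ref{prop:stab} the regularized solutions converge in $\cE$, and the estimates pass to the limit by lower semicontinuity. In these two proofs constants may depend on $M$.

\subsection{The rate for $\eps\to0$}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $v=v_{0,\delta'}$ and $\kappa=\eps^2+|\delta-\delta'|$, and let $A$, $Z$, $F$ be as in \eqref{eq:diff}. Then $Z(0)=0$.

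\emph{Step 1 (The limit solution and the forcing).} Bounded sets of $H^1$ are relatively compact in $\cB$. So Proposition~\ref{prop:apriori}, Lemma~\ref{lem:tame} and Lemma~\ref{lem:smooth} (a) give
\[
\norm{\partial^\alpha v}_{\IE(T)}\le C\qquad\text{for }\alpha\in\mathcal A_{2,1}.
\]
The same holds for $\alpha\in\mathcal A_{3,0}$ if $\delta\ne\delta'$, and for $\alpha\in\mathcal A_{2,2}$ in case (c). As $\partial_zw=-\dv_Hv$, we have $\norm{A}_{\IE_z}+\norm{\partial_zA}_{\IE_z}\le C$. The inequality $\norm{\nabla_Hp}_{L^2(G)}\le C\norm{v}_{L^2_zL^4_{xy}}\norm{\nabla_Hv}_{L^2_zL^4_{xy}}$ gives $\Pi_1+\Pi_2\le C[v][\nabla_Hv]$. Hence $|v|\le C$ on $[0,T)\times\Omega$ by Proposition~\ref{prop:max}.

Since $\partial_z^{-1}$ maps $L^1_z$ to $L^\infty_z$, formula \eqref{eq:R} yields
\begin{align*}
\norm{\cR}_{\IE_0}&\le C\norm{v}_{L^\infty}\norm{\nabla_H^2v}_{\IE_0}+C\norm{\nabla_Hv}_\IL^2,\\
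\norm{\nabla_H\cR}_{\IE_0}&\le C\norm{v}_{L^\infty}\norm{\nabla_H^3v}_{\IE_0}+C\norm{\nabla_Hv}_\IL\norm{\nabla_H^2v}_\IL .
\end{align*}
The first line is always bounded, and the second is bounded in case (c). The right hand side of \eqref{eq:w} obeys the same estimate as $\cR$. So Lemma~\ref{lem:lin} (b) bounds $\norm{\nabla_Hw}_\IE$, and thus $[\nabla_HA]\le C$. If $\delta\ne\delta'$, then $\partial_z^3A=(\partial_z^3v,-\eps\dv_H\partial_z^2v)$ is bounded in $\ID'$. The projection $\IP_\eps$ is a contraction on $\ID'$ and on $\IE_0$. From \eqref{eq:F} and \eqref{eq:diff} we conclude that
\begin{equation}\label{eq:Fb}
\norm{(F,\partial_zF)}_{\ID'}\le C\kappa,\qquad\norm{F}_{\IE_0}\le C(\eps+\kappa),\qquad\norm{F}_{\IE_0}\le C\kappa\ \text{ in case (c)}.
\end{equation}

\emph{Step 2 ($\IE_z$-estimate).} We apply \eqref{eq:en} to $Z$ and to $\partial_zZ$. The right hand sides are $F-\cN(Z,A)$ and
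\[
\partial_zF-\cN(\partial_zU,Z)-\cN(\partial_zZ,A)-\cN(Z,\partial_zA).
\]
By \eqref{eq:N1} and \eqref{eq:Fb}, on each compact interval of existence,
\[
\norm{Z}_{\IE_z}\le C\norm{(Z,\partial_zZ)(t_0)}+C\big([A]_1+[\partial_zA]_1+[Z]_1\big)\norm{Z}_{\IE_z}+C\kappa .
\]
As long as $\norm{Z}_{\IE_z(t)}\le1$, subdivision gives $\norm{Z}_{\IE_z(t)}\le C\kappa$. This is at most $1/2$ if $c$ is small. By continuity, \eqref{eq:star} and Lemma~\ref{lem:smooth} (b), the solution exists on $[0,T)$, and $\norm{Z}_{\IE_z(T)}\le C\kappa$.

\emph{Step 3 ($\IE_{H,\delta}$-estimate).} By \eqref{eq:N2} and $U=A+Z$, on each interval,
\[
\norm{\partial_tZ-\Delta_\delta Z}_{\IE_0}\le\norm{F}_{\IE_0}+C[\nabla_HA][Z]_1+C\big([A]_1+[Z]_1\big)\norm{\nabla_HZ}_\IE .
\]
Lemma~\ref{lem:lin} (b) and subdivision give $\norm{\nabla_HZ}_{\IE(T)}\le C(\norm{F}_{\IE_0}+\norm{Z}_{\IE_z})$. By Lemma~\ref{lem:lin} (c), the same bound holds for $\norm{Z}_{\IE_{H,\delta}(T)}$. Now (b) and (c) follow from \eqref{eq:Fb}.
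\end{proof}

\subsection{The rate for $\delta\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $\delta\ge1$, $\Lambda=1$ and $T=\infty$. Put $U=U_{\eps,\delta}$, $B=(v_\infty,0)$, $Q=e^{t\Delta_\delta}\tilde U_0$ and $Z=U-B-Q$.

\emph{Step 1 (Existence).} Let $|f|_\sharp=\norm{(f,\nabla f)}_\IL$, so that $|f|_\sharp\le C\norm{f}_{L^4H^{3/2}}$. Since $B$ solves (PE$_1$), we have $\norm{(B,\nabla B)}_\IE\le C$ as in the previous proof. Moreover $\norm{Q(t)}_{H^{3/2}}\le Me^{-\pi^2\delta t}$, so $|Q|_\sharp\le C\delta^{-1/4}$. By \eqref{eq:N2}, on each interval,
\[
\norm{\partial_tZ-\Delta_\delta Z}_{\IE_0}\le\norm{\cN(U,U)-\cN(B,B)}_{\IE_0}\le C\big(|B|_\sharp+|Q|_\sharp+|Z|_\sharp\big)\big(|Q|_\sharp+|Z|_\sharp\big).
\]
As long as $\norm{(Z,\nabla Z)}_{\IE(t)}\le1$, Lemma~\ref{lem:lin} and subdivision bound this norm by $C\delta^{-1/4}$. For large $\delta$ the solution is therefore global, and
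\begin{equation}\label{eq:Z}
\norm{(Z,\nabla Z)}_{\IE(\infty)}+\norm{Z}_{\IE_{H,\delta}(\infty)}\le C\delta^{-1/4}.
\end{equation}

\emph{Step 2 (The baroclinic part).} By \eqref{eq:Z}, $\tilde Z$ is of size $C\delta^{-1/4}$ in $L^\infty H^1\cap L^2H^2$, and
\begin{equation}\label{eq:Zt}
\norm{\tilde Z}_{\IE_0}\le\delta^{-1}\norm{\Delta_\delta Z}_{\IE_0}\le C\delta^{-5/4}.
\end{equation}
Interpolation gives $\norm{\tilde Z}_{L^aH^{3/2}}\le C\delta^{-1/a}$ for $a=2$ and $a=4$. The same is true for $Q$, and hence for $\tilde U=Q+\tilde Z$.

\emph{Step 3 (The barotropic part).} Write $v=v_{\eps,\delta}$. Taking vertical averages, we see that $\bar Z=(\bar v-v_\infty,0)$ solves
\[
\partial_t\bar Z-\Delta_H\bar Z+\IP_\eps\big(\cN(\bar U,\bar Z)+\cN(\bar Z,B)\big)=-\IP_\eps(g,0),\qquad g=\dv_H\overline{\tilde v\otimes\tilde v}.
\]
The forcing is quadratic in the baroclinic part, with $\norm{g}\le C\norm{\tilde v}^2_{H^{3/2}}$. So Step 2 gives $\norm{g}_{L^1L^2}\le C\delta^{-1}$ and $\norm{g}_{\IE_0}\le C\delta^{-1/2}$. By \eqref{eq:en}, \eqref{eq:N1} and subdivision, $\norm{\bar Z}_\IE\le C\delta^{-1}$. Step 3 of the previous proof, with $B$ in place of $A$, gives $\norm{\bar Z}_{\IE_1}\le C\delta^{-1/2}$.
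\end{proof}

\subsection{Convergence for critical data}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
In both cases \eqref{eq:T} holds for large $n$ with a fixed $\Lambda$, where $T=\infty$ in case (b). We first construct smooth solutions $V^n$ on $[0,T)$, with parameters $\eps_n,\delta_n$, which have the asserted limit in $\cE(T)$ and satisfy $V^n(0)\to U_0$ in $\cB$.

In case (a), the constraints defining $X_{\eps_n}$ pass to the limit, so $U_0=(v_0,0)\in X_0$. Let $v^m$ solve \eqref{eq:PE} with data $\Gamma_mv_0$. For fixed $m$, Theorem~\ref{thm:rate} shows that the smooth solutions with data $(\Gamma_mv_0,\eps_nw(\Gamma_mv_0))$ exist for large $n$ and tend to $(v^m,0)$ in $\IE_z(T)$. By Theorem~\ref{thm:PE}, $v^m\to v_{0,\delta}$ in $\cE(T)$. We obtain $V^n$ by letting $m=m_n$ tend to infinity slowly enough.

In case (b) we take the data $\Gamma_mU_0^n$, which for fixed $m$ are bounded in $H^2$. If $m_n\to\infty$ slowly enough, then $V^n$ exists globally, and by \eqref{eq:Z} the corresponding $Z$ tends to zero in $\IE_z(\infty)$. The two-dimensional parts tend to $v_\infty$ in $\cE(\infty)$ by Theorem~\ref{thm:PE}. By Lemma~\ref{lem:lin} (a), $e^{t\Delta_{\delta_n}}(\Gamma_{m_n}\tilde U_0^n-\tilde U_0)\to0$ in $\cE(\infty)$.

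In both cases the $V^n$ are bounded in $\cE(T)$, and the data $V^n(0)$, $U_0^n$ and $U_0$ form a compact subset of $\cB$. By Proposition~\ref{prop:stab}, $U^n$ exists on $[0,T)$ for large $n$, and $U^n-V^n\to0$ in $\cE(T)$. This proves the theorem for $(s,r)=(1/2,1)$. For general $(s,r)$ it gives the convergence of each dyadic block. The blocks with $j\ge J$ are uniformly small in $\cE^s_r$ for large $J$, by \eqref{eq:tame} and, for the initial layer, by Lemma~\ref{lem:lin} (a).
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Lower bounds for the errors}

\begin{proof}[Proof of Theorem~\ref{thm:opt} (a)]
Let $a=(\sin\pi y,\sin2\pi x)$. Then $\dv_Ha=0$, so $w_0=0$ and $U_0\in X_\eps$ for all $\eps$. Moreover
\begin{equation}\label{eq:a}
\dv_H(a\cdot\nabla_Ha)=4\pi^2\cos2\pi x\cos\pi y,\qquad\operatorname{curl}_H(a\cdot\nabla_Ha)=-3\pi^2\sin2\pi x\sin\pi y .
\end{equation}

\emph{Step 1 ($\eps\to0$).} Suppose that the first claim fails. Then there is a sequence with $0<\kappa_n=\eps_n^2+|\delta_n-\delta'|\to0$ along which $Y^n=Z^n/\kappa_n$ satisfies $Y^n_H\to0$ in $\IE_0$. By Theorem~\ref{thm:rate} (c), $\Delta_HY^n$ is bounded in $\IE_0$. Hence $\nabla_HY^n_H$, $w(Y^n_H)$ and $Y^n$ tend to zero in $\IE_0$. Along a subsequence, $(\delta_n-\delta')/\kappa_n\to\mu_1$ and $\eps_n^2/\kappa_n\to\mu_2$, where $|\mu_1|+\mu_2=1$.

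Let $\varphi$ be smooth and compactly supported in $(0,T)$, with $\bar\varphi=0$. Divide \eqref{eq:diff} by $\kappa_n$, test with $(\varphi,\eps_nw(\varphi))\in L^2_{\eps_n}$, and move the derivatives to the test function. Since $U^n$ and $A^n$ are bounded in $\ID$, the left hand side tends to zero. So \eqref{eq:F} gives
\[
\mu_1\partial_z^2v_{0,\delta'}+\mu_2\nabla_H\partial_z^{-1}\cR=0 .
\]
By smoothness this also holds at $t=0$. There, by \eqref{eq:R} and \eqref{eq:a},
\[
\partial_z^2v_0=-\pi^2a\cos\pi z,\qquad\nabla_H\partial_z^{-1}\cR=-\tfrac12\nabla_H(\cos2\pi x\cos\pi y)\cos2\pi z .
\]
These fields are linearly independent, which is a contradiction.

\emph{Step 2 ($\delta\to\infty$).} Write $v=v_{\eps,\delta}$. Here $v_\infty=0$ and $Q_H=e^{-\pi^2\delta t}e^{t\Delta_H}v_0$. By \eqref{eq:a} there is a smooth solenoidal $\varphi(x,y)$ with $\langle v_0\otimes v_0,\nabla_H\varphi\rangle\ne0$. The averaged equation gives
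\[
\langle\bar v(1/\delta),\varphi\rangle=\int_0^{1/\delta}\langle\bar v,\Delta_H\varphi\rangle+\langle\bar v\otimes\bar v+\tilde v\otimes\tilde v,\nabla_H\varphi\rangle\,dt .
\]
By Theorem~\ref{thm:inf}, the terms with $\bar v$ contribute $O(\delta^{-2})$. By \eqref{eq:Zt}, replacing $\tilde v$ by $Q_H$ costs $O(\delta^{-7/4})$. Therefore, uniformly in $\eps$,
\[
\delta\langle\bar v(1/\delta),\varphi\rangle\to\langle v_0\otimes v_0,\nabla_H\varphi\rangle\int_0^1e^{-2\pi^2\tau}\,d\tau\ne0 .
\]
Thus $c\delta^{-1}\le\norm{\bar v(1/\delta)}\le\delta^{-1/2}\norm{\partial_t\bar v}_{\IE_0}$, which gives the first two lower bounds. The third follows from
\[
\delta^{-1/4}\norm{\tilde U}_{L^4L^2}\ge\norm{\tilde U}_{\IE_0(1/\delta)}\ge\norm{Q}_{\IE_0(1/\delta)}-C\delta^{-5/4}\ge c\delta^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Norm inflation outside the critical space}

\begin{proof}[Proof of Theorem~\ref{thm:opt} (b)]
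We use a horizontally viscous version of the shear flows of DiPerna and Majda \cite{DM}; see also \cite{BT}. Let $V(z)$ and $\Theta(z)$ be smooth and even, with mean zero. Then
\[
U=\Big(V(z),\ e^{-\pi^2t}\,\Theta(z)\sin\big(\pi x-\pi tV(z)\big),\ 0\Big)
\]
solves \eqref{eq:U} for $\delta=0$ and every $\eps$, with $w=0$ and $p=0$.

Bernstein's inequalities give $2^{j/2}\norm{\sP_j\chi(2^i\cdot)}\le C2^{-|i-j|/2}$ for $i\ge1$. The function $\sum_{i=1}^N\chi(2^iz)$ equals $N$ near $z=0$. Its norm in $\cB^s_r$ is $O(1)$ if $s<1/2$, and $O(N^{1/r})$ if $s=1/2$. As $(s,r)$ is not admissible, this is $o(N)$. After subtracting the mean and multiplying by a constant, we obtain $\Theta_n$ with $\norm{\Theta_n}_{\cB^s_r}\le1/n$ which equals a constant $M_n\ge n^2$ on an interval $I_n$ around $0$.

Since $s>0$, there is a smooth even $V_n$ with mean zero and support in $I_n$ such that $\norm{V_n}_{L^\infty}\le\norm{V_n}_{\cB^s_r}=1/n$. A rapidly oscillating bump will do. Let $U^n$ be the solution built from $V_n$ and $\Theta_n$. Then $U^n(0)\to0$ in $\cB^s_r$.

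At time $t>0$, the coefficient of $\cos\pi x$ in the second component of $U^n$ is $-e^{-\pi^2t}M_n\sin(\pi tV_n)$. For $n\ge\pi t$ we have $|\pi tV_n|\le1$, and $|\sin\sigma-\sin\sigma'|\ge\frac12|\sigma-\sigma'|$ on $[-1,1]$. The characterization of $B^s_{2,r}$, $0<s<1$, by first differences gives $\norm{\sin(\pi tV_n)}_{\cB^s_r}\ge ct/n$. Hence $\norm{U^n(t)}_{\cB^s_r}\ge cte^{-\pi^2t}n\to\infty$.
\end{proof}

\end{document}
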